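\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\demo{\noindent{\bf Proof.}\ }
\def\fine{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\begin{document}
\begin{center}
{\Large\bf On the arithmetical rank and the change of embedding\\ in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.7truecm
\noindent
{\footnotesize{\bf Abstract} Let $V$ be an affine variety of dimension $d$ in the $n$-dimensional affine space over a field of positive characteristic, where $n\geq 2d+2$. We prove that exactly one more equation is needed to define $V$ in the $(n+1)$-dimensional affine space. In this range, this answers a question of Batavia, Pandey and Walther.\newline
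We deduce that the difference between $n$ and the least number of defining equations does not depend on the embedding, and is preserved by finite bijective morphisms. In particular, for $n\geq 2d+2$, being a set-theoretic complete intersection is an intrinsic property of $V$.}

\section*{Introduction}
The {\it arithmetical rank} $\ara I$ of an ideal $I$ in a Noetherian ring is the least number of elements generating an ideal with the same radical as $I$. If $K$ is an algebraically closed field and $V\subset K^n$ is an affine variety, not necessarily irreducible, we write $\ara V$ for the arithmetical rank of its ideal. One says that $V$ is a {\it set-theoretic complete intersection} when $\ara V=\codim V$.

Little is known about the way this number depends on the embedding, even when $K^n$ is simply regarded as a hyperplane of $K^{n+1}$. Batavia, Pandey and Walther (\cite{BPW}, Question 6.1) ask whether
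\begin{equation}\label{question}
\ara\,(IR[z]+(z))=\ara I+1
\end{equation}
for every proper ideal $I$ of a polynomial ring $R$ over a field. They observe that this is true if $\ara I$ attains the lower bound given by local or \'etale cohomology, and they show that it can fail if $R$ is only assumed to be regular. The difficulty is that a system of equations for $V\times\{0\}$ need not include $z=0$, and putting $z=0$ does not reduce the number of equations. A related result is the theorem of Kaliman \cite{Ka} and Srinivas \cite{Sr}: two embeddings of $V$ in the same $K^n$ differ by an automorphism, provided $n$ exceeds both $2\dim V+1$ and the dimensions of all tangent spaces of $V$. This does not compare spaces of different dimensions.

In this paper we prove (\ref{question}), over every field of characteristic $p>0$, for all ideals $I$ such that $n\geq 2d+2$, where $n$ is the number of variables and $d=\dim R/I$. We also prove it, for any $n$, whenever $\ara I\geq d+3$. No assumption is made on the singularities or on the cohomology. As a consequence, if there is a finite bijective morphism, in either direction, between $d$-dimensional varieties $V\subset K^n$ and $V'\subset K^{m}$, then
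$$n-\ara V=m-\ara V'\qquad\mbox{for }n,m\geq 2d+2.$$
In the last section we apply this to decide which projective embeddings of large codimension of a smooth complete intersection have a cone which is a set-theoretic complete intersection.

The use of the Frobenius map to dispose of a coordinate after a general projection goes back to Cowsik and Nori \cite{CN}, who proved that all affine curves in characteristic $p$ are set-theoretic complete intersections; see also \cite{H}. Here the projection is applied to the variety obtained by omitting one equation from an arbitrary system. The last step, from equations near $V$ to global equations, is a theorem of Boraty\'nski \cite{Bo}. Our numerical hypothesis is the same as in Mohan Kumar's theorem \cite{MK} on lifting generators of $I/I^2$.

\section{Preliminaries}
All rings are commutative. We begin with a form of prime avoidance.

\begin{lemma}\label{avoid} Let $A\subset C$ be rings, and let $\mathfrak a$ be an ideal contained in the Jacobson radical of $A$. Let $Q_1,\dots,Q_s$ be prime ideals of $C$, none of which contains $\mathfrak a$. Then for every $c\in C$ there is $a\in\mathfrak a$ such that $c+a\notin Q_1\cup\cdots\cup Q_s$.
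\end{lemma}
\demo Put $\mathfrak p_j=Q_j\cap A$. Since $\mathfrak a\not\subset\mathfrak p_j$, the ideal $\mathfrak p_j$ is not maximal, so that $A/\mathfrak p_j$ is an infinite domain. Its nonzero ideal $\mathfrak a/(\mathfrak a\cap\mathfrak p_j)$ is therefore infinite. The set of all $a\in\mathfrak a$ with $c+a\in Q_j$ is empty or is a coset of $\mathfrak a\cap\mathfrak p_j$. By a lemma of Neumann \cite{N}, a group is never a finite union of cosets of subgroups of infinite index.\fine

The next result is due to Boraty\'nski \cite{Bo}.

\begin{lemma}\label{Bor} Let $H$ be an ideal of a polynomial ring over a field. If $H/H^2$ is generated by $r$ elements, then $\ara H\leq r$.
\end{lemma}

We shall use it in the following form.

\begin{lemma}\label{global} Let $I$ be a proper ideal of a polynomial ring $R$ over a field, and let $A=(1+I)^{-1}R$. Then $\ara I=\ara IA$.
\end{lemma}
\demo Clearly $\ara IA\leq\ara I$. Let $r=\ara IA$. After taking powers and clearing denominators, we find $F_1,\dots,F_r\in I$ and $k\geq1$ such that $I^kA\subset(F_1,\dots,F_r)A$. The ideal $H=(F_1,\dots,F_r)+I^k$ has the same radical as $I$. The module $H/((F_1,\dots,F_r)+H^2)$ vanishes after localization at $1+I$. It is also annihilated by a power of $I$, so that the elements of $1+I$ act bijectively on it. Hence it is zero, and Lemma \ref{Bor} applies.\fine

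\begin{lemma}\label{frob} Let $S\subset T$ be Noetherian rings of characteristic $p$, and suppose that, for some power $q$ of $p$, we have $t^q\in S$ for all $t\in T$. Then $\ara\mathfrak b=\ara(\mathfrak b\cap S)$ for every ideal $\mathfrak b$ of $T$.
\end{lemma}
\demo The map $\Spec T\to\Spec S$ is bijective, and it takes the zero set of $\mathfrak b$ onto that of $\mathfrak b\cap S$. Equations for the latter are thus equations for the former. Conversely, the $q$-th powers of equations for the former are equations for the latter.\fine

\section{The choice of the equations}
In this section the characteristic is arbitrary. Let $A$ be a Noetherian ring, and let $I$ be a radical ideal contained in its Jacobson radical, with $d=\dim A/I$ finite. Put $J=IA[z]+(z)$. We assume that $r$ is an integer such that
\begin{itemize}
\item[(I)] $\ara J\leq r+1$;
\item[(II)] $r\geq d+2$.
\end{itemize}
Every maximal ideal $\mathfrak m$ of $A$ contains $I$. By (I) and Krull's theorem, applied to the local ring of $A[z]$ at $(\mathfrak m,z)$, we have $\hgt\mathfrak m+1\leq(r+1)+d$. Hence
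\begin{equation}\label{dim}
\dim A\leq r+d\leq 2r-2.
\end{equation}
Let $\hat A$ be the $I$-adic completion of $A$. It is faithfully flat over $A$, and $I$ lies in the Jacobson radical of the Noetherian ring $\hat A[[z]]$. For $G\in A[z]$ we set
$$\Delta G=\frac{G(z)-G(w)}{z-w}\in A[z,w].$$

\begin{lemma}\label{choice} There are $G_0,\dots,G_r\in J$ with the following properties.
\begin{itemize}
\item[(i)] In $\hat A[[z]]$, the ideals generated by $G_0,\dots,G_r$ and by $J$ have the same radical.
\item[(ii)] For some $e\geq 1$ we have $z^e\in(G_1,\dots,G_r)+IA[z]$.
\item[(iii)] Every prime ideal of $A[z,w]$ which contains $G_i(z)$ and $\Delta G_i$ for all $i=1,\dots,r$ contains $I$.
\end{itemize}
\end{lemma}
\demo By (I) there are $G_0,\dots,G_r$ which generate an ideal $\mathfrak g$ of $A[z]$ with radical $J$. We modify $G_1,\dots,G_r$ in two steps.

First we add multiples of $G_0$, which leaves $\mathfrak g$ unchanged. The ring $T=(A/I)[z]_{zG_0}$ has dimension at most $d+1$. Suppose that $G_1,\dots,G_{i-1}$ have already been modified. The minimal primes of $(G_1,\dots,G_{i-1})T$ contract to finitely many pairwise incomparable primes of $A[z]$, none of which contains $G_0$. Choose $\lambda\in A[z]$ lying in those of these primes which do not contain $G_i$, and in none of the others. Then $G_i+\lambda G_0$ lies in none of them, and we take it as the new $G_i$. In the end, any prime of $T$ containing $G_1,\dots,G_r$ has height at least $r$. By (II) there is no such prime. Thus a prime of $A[z]$ containing $I$ and $G_1,\dots,G_r$ contains $z$ or $G_0$. In the second case it contains $\mathfrak g$, hence again $z$. This gives (ii).

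Now fix $M\geq1$ such that $J^M\subset\mathfrak g$. We replace $G_i$, for $i=1,\dots,r$, by
$$G'_i=G_i+b_iz+a_i,\qquad a_i,b_i\in I^{M+1}.$$
Any such replacement preserves (ii). Moreover, $\mathfrak g=(G_0,G'_1,\dots,G'_r)+I\mathfrak g$, so that (i) holds by Nakayama's Lemma. Note that $\Delta G'_i=\Delta G_i+b_i$. By Lemma \ref{avoid} we can choose $b_1,a_1,\dots,b_r,a_r$, in this order, so that each term of the sequence
$$\Delta G'_1,\ G'_1(z),\ \dots,\ \Delta G'_r,\ G'_r(z)$$
avoids those minimal primes of the ideal of the preceding terms which do not contain $I$. Let $Q$ be a prime of $A[z,w]$ containing all these terms, and suppose that $I\not\subset Q$. By construction, $\hgt Q\geq 2r$. On the other hand, $Q\cap A$ is not maximal, so that, by (\ref{dim}),
$$\hgt Q\leq\hgt(Q\cap A)+2\leq(2r-3)+2=2r-1.$$
This contradiction proves (iii).\fine

We fix $G_0,\dots,G_r$ as in Lemma \ref{choice}, and we omit the first equation. Put
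$$B=\hat A[[z]]/(G_1,\dots,G_r).$$
By (ii) we have $z^e\in IB$. Together with (i), this gives
\begin{equation}\label{rad}
z\in\sqrt{IB}=\sqrt{JB}=\sqrt{G_0B}.
\end{equation}
Condition (iii) says that the projection of $\Spec B$ to $\Spec\hat A$ has no double points outside the zero set of $I$. It has the following consequence.

\begin{lemma}\label{conductor} There is $c\geq 1$ such that $I^cB$ is contained in the image of $I\hat A$ in $B$.
\end{lemma}
\demo The $A/I$-module $B/IB$ is generated by $1,z,\dots,z^{e-1}$. Since $\hat A$ is $I$-adically complete and $B$ is $I$-adically separated, the same elements generate $B$ as an $\hat A$-module (\cite{Ma}, Theorem 8.4). In particular, the cokernel $C$ of $\hat A\to B$ is finitely generated.

Let $\mathfrak q$ be a prime of $\hat A$ not containing $I$, and let $\kappa$ be its residue field. Then $B\otimes_{\hat A}\kappa\simeq\kappa[z]/(\varphi)$, where $\varphi$ is a nonzero polynomial dividing the images of $G_1,\dots,G_r$. Suppose that $\deg\varphi\geq 2$. Then there are $\alpha,\beta$ in an algebraic closure $\bar\kappa$, possibly equal, such that $(z-\alpha)(z-\beta)$ divides $\varphi$. It follows that
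$$G_i(\alpha)=\Delta G_i(\alpha,\beta)=0\qquad(i=1,\dots,r).$$
The kernel of the map $A[z,w]\to\bar\kappa$ sending $z,w$ to $\alpha,\beta$ does not contain $I$, and this contradicts (iii). Hence $\deg\varphi\leq1$, so that $C\otimes_{\hat A}\kappa=0$, and $C_{\mathfrak q}=0$ by Nakayama's Lemma.

Thus $C$ is annihilated by some power $I^{c-1}$, i.e., $I^{c-1}B$ lies in the image of $\hat A$. The claim follows on multiplying by $I$.\fine

We can now replace $G_0$ by an equation of a very special form.

\begin{proposition}\label{root} There is $f\in I$ such that, for all sufficiently large integers $q$, the ideals of $\hat A[[z]]$ generated by
$$G_1,\ \dots,\ G_r,\ z^q-f$$
and by $J$ have the same radical.
\end{proposition}
\demo By (\ref{rad}) and Lemma \ref{conductor}, some positive power of $G_0$ is the image in $B$ of an element $\hat f\in I\hat A$. By (\ref{rad}) again, $I^kB\subset\hat fB$ for some $k$. Choose $f\in I$ such that $f-\hat f\in I^{k+1}\hat A$. Then in $B$ we have $f=\hat f(1+y)$ with $y\in IB$, and $1+y$ is a unit. Hence
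$$\sqrt{fB}=\sqrt{IB}.$$
The ideal $fIB$ has this radical too. So, for all large $q$, we can write $z^q=fy_q$ in $B$, with $y_q\in IB$. Then $z^q-f=-f(1-y_q)$ generates $fB$. The radical of $(z^q-f)B$ is therefore $\sqrt{JB}$, which is the claim.\fine

\section{The elimination of a variable}
In characteristic $p$ the equation $z^q=f$ allows us to eliminate $z$.

\begin{proposition}\label{cancel} Let $I$ be a proper ideal of a Noetherian ring $R$ of prime characteristic $p$, with $d=\dim R/I$ finite. Suppose that $R$ is a polynomial ring over a field, or that $I$ lies in the Jacobson radical of $R$. If $r\geq d+2$ and $\ara\,(IR[z]+(z))\leq r+1$, then $\ara I\leq r$.
\end{proposition}
\demo We may assume that $I$ is radical. If $R$ is a polynomial ring, Lemma \ref{global} allows us to replace it by $(1+I)^{-1}R$. This does not change $R/I$, and the extension of $I$ lies in the Jacobson radical. So in both cases we are in the situation of Section 2, whose notation we keep.

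Let $f$ be as in Proposition \ref{root}, and let $q$ be a sufficiently large power of $p$. Write $G_i=\sum_jg_{ij}z^j$, with $g_{ij}\in A$, and put
$$F_i=\sum_jg_{ij}^{\,q}f^j\qquad(i=1,\dots,r).$$
Since $g_{i0}$ and $f$ belong to $I$, so does $F_i$.

Consider $E=\hat A[z]/(z^q-f)$. This ring is free of rank $q$ over $\hat A$. Hence it is $I$-adically complete and faithfully flat over $A$. Since $z^q\in IE$, the map $\hat A[z]\to E$ extends to $\hat A[[z]]$. Proposition \ref{root} then shows that a power of $I$ is contained in $(G_1,\dots,G_r)E$. But in $E$ we have
$$G_i^{\,q}=\sum_jg_{ij}^{\,q}z^{qj}=F_i.$$
Therefore a power of $I$ is contained in $(F_1,\dots,F_r)E\cap A$, which equals $(F_1,\dots,F_r)A$ by faithful flatness. Thus $F_1,\dots,F_r$ generate $I$ up to radical.\fine

\begin{corollary}\label{answer} Let $I$ be a proper ideal of $R=K[x_1,\dots,x_n]$, where $K$ is any field of characteristic $p>0$, and let $d=\dim R/I$. If $n\geq 2d+2$, or if $\ara I\geq d+3$, then
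$$\ara\,(IR[z]+(z))=\ara I+1.$$
\end{corollary}
\demo Denote the left-hand side by $r+1$. Obviously $r\leq\ara I$. By Krull's theorem $r\geq n-d$, and setting $z=0$ shows that $r+1\geq\ara I$. So either assumption implies $r\geq d+2$, and Proposition \ref{cancel} gives $\ara I\leq r$.\fine

\section{The independence of the embedding}
From now on $K$ is algebraically closed of characteristic $p>0$. We call two affine varieties {\it $F$-isomorphic} if the perfect closures of their coordinate rings are isomorphic $K$-algebras. Such varieties have the same dimension. A finite bijective morphism of varieties over $K$ is a universal homeomorphism, so that it induces an isomorphism of perfect closures (\cite{BS}, Lemma 3.8).

\begin{proposition}\label{compare} Let $V\subset K^n$ and $V'\subset K^m$ be $F$-isomorphic varieties of dimension $d$. Then
$$\ara V\leq\max\{d+2,\ \ara V'+n-m\}.$$
\end{proposition}
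\demo Let $I\subset K[x_1,\dots,x_n]$ and $I'\subset K[y_1,\dots,y_m]$ be the ideals of $V$ and $V'$. Identify the two perfect closures with one $K$-algebra $P$, and let $\mathfrak b$ be the kernel of the resulting map $K[x,y]\to P$. There are a power $q$ of $p$ and polynomials $\varphi_j\in K[x]$ such that
$$z_j=y_j^q-\varphi_j\in\mathfrak b\qquad(j=1,\dots,m).$$
The ring $S=K[x,z]=K[x,y_1^q,\dots,y_m^q]$ is a polynomial ring in the $x_i$ and the $z_j$, and it contains all $q$-th powers of elements of $K[x,y]$. Since $K[x]/I$ is reduced, it embeds in $P$, whence $\mathfrak b\cap S=IS+(z_1,\dots,z_m)$. By Lemma \ref{frob},
$$\ara\mathfrak b=\ara\,(IS+(z_1,\dots,z_m)).$$
The same argument, with $V$ and $V'$ interchanged, shows that $\ara\mathfrak b\leq\ara V'+n$. Let $r$ be the maximum in the claim. Then
$$\ara\,(IS+(z_1,\dots,z_m))\leq r+m.$$
Each of the ideals $(I,z_1,\dots,z_j)\subset K[x,z_1,\dots,z_j]$ defines a variety of dimension $d$, and $r\geq d+2$. So we can apply Proposition \ref{cancel} $m$ times, and we obtain $\ara I\leq r$.\fine

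\begin{corollary}\label{intrinsic} Let $V\subset K^n$ and $V'\subset K^m$ be $F$-isomorphic varieties of dimension $d$, and let $n\geq 2d+2$.
\begin{itemize}
\item[(i)] We have $n-\ara V\geq m-\ara V'$, with equality if $m\geq 2d+2$.
\item[(ii)] If $V'$ is a set-theoretic complete intersection, then so is $V$.
\end{itemize}
\end{corollary}
\demo Since $\ara V'+n-m\geq n-d\geq d+2$, Proposition \ref{compare} gives the inequality in (i). The equality follows by symmetry. If $\ara V'=m-d$, the inequality reads $\ara V\leq n-d$, which is (ii).\fine

For instance, if $n\geq 2d+2$, the image of any finite injective polynomial map $K^d\to K^n$ is a set-theoretic complete intersection.

Our last application concerns cones over projective varieties; the equations are not required to be homogeneous. The Veronese varieties of prime power degree were treated in \cite{B}. We can allow arbitrary smooth complete intersections and incomplete linear systems.

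\begin{corollary}\label{cones} Let $X\subset{\bf P}^m_K$ be a smooth complete intersection of dimension $k\geq2$. Let $\psi:X\to{\bf P}^N_K$ be a closed embedding with $\psi^*{\cal O}(1)\simeq{\cal O}_X(t)$ and $N\geq 2k+3$. Then the affine cone $V\subset K^{N+1}$ over $\psi(X)$ is a set-theoretic complete intersection if and only if $t=p^e$ for some $e\geq0$.
\end{corollary}
\demo The homogeneous coordinate ring of $X$ in ${\bf P}^m_K$ is the domain $S=\bigoplus_jH^0(X,{\cal O}_X(j))$. Write $t=p^eu$, where $p$ does not divide $u$. We have finite extensions
$$K[V]\subset S^{(t)}\subset S^{(u)},$$
where the superscripts denote Veronese subrings. The first two rings agree in large degrees, because $\psi$ is an embedding. The $p^e$-th power of every element of $S^{(u)}$ lies in $S^{(t)}$. Hence all three rings have the same perfect closure.

If $u=1$, then $V$ is $F$-isomorphic to the cone over $X$ in $K^{m+1}$, which is a complete intersection. Since $N+1\geq 2(k+1)+2$, Corollary \ref{intrinsic} (ii) applies.

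Let $u>1$. The group of $u$-th roots of unity acts freely on $\Spec S$ outside the vertex, with quotient $\Spec S^{(u)}$. Complete all rings at the vertex. The completion of $S$ is a domain, since its associated graded ring is $S$. Hence the punctured spectrum of the completion of $S^{(u)}$ has a connected finite \'etale cover of degree $u$. Finite universal homeomorphisms, and in particular nilpotent thickenings, do not affect finite \'etale covers (\cite{SGA1}, IX, 4.10). So, if $V$ were a set-theoretic complete intersection, there would be such a cover of the punctured spectrum of a complete local complete intersection ring of dimension $k+1\geq3$ with residue field $K$. By Grothendieck's purity theorem (\cite{SGA2}, X, 3.4), every finite \'etale cover of this punctured spectrum extends to the whole spectrum, and is therefore trivial. This is a contradiction.\fine

For $k\geq3$ the Picard group of $X$ is generated by ${\cal O}_X(1)$ (\cite{SGA2}, XII, 3.7), so that Corollary \ref{cones} covers all embeddings of $X$ with $N\geq 2k+3$.

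Our method does not decide (\ref{question}) in characteristic zero, where it stops at Proposition \ref{root}, nor for the ideals with both $n\leq 2d+1$ and $\ara I\leq d+2$.

\end{document}
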